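\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{mainthm}{Theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}

\title[Saturated subgroups]{The obstruction in Berkovich's conjecture:\\
saturated subgroups of $p$-groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be odd, and let $E$ be a maximal normal elementary abelian
subgroup of a finite $p$-group $P$. One calls $E$ saturated if all
automorphisms of $P$ that are trivial on $E$ and on $P/E$ are inner.
This is the obstruction that K{\i}zmaz had to overcome in his proof of
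Berkovich's conjecture, and he asked whether a saturated $E$ can be
smaller than its centralizer. We show that it can, for every odd $p$.
For each $m\ge1$, the least order of an example with $|C_P(E):E|=p^m$
is exactly $p^{p^2+m+3}$. We also describe all examples. They are
explicit subgroups of wreath products $C_p\wr G$, attached to certain
factorizations of $s-1$ in $\F G$ with $s\in Z(G)$. Every finite
$p$-group is a quotient of one of them.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and all groups are finite. Gasch\"utz
showed in 1966 that a nonabelian $p$-group $P$ has a noninner
automorphism of $p$-power order \cite{Gaschutz}, and Berkovich asked
in 1973 whether order $p$ can always be achieved
\cite[Problem~4.13]{Kourovka}. K{\i}zmaz has recently shown that it can
\cite{K}. His proof starts from a subgroup $E$ which is maximal among
the normal elementary abelian subgroups of $P$, and from the group
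$D_E(P)$ of automorphisms acting trivially on both $E$ and $P/E$.
Since $D_E(P)$ is elementary abelian, it supplies the required
automorphism unless all its elements are inner. In that event $E$ is
called \emph{saturated}, and the whole difficulty of the conjecture
lies in this case.

If $E$ is saturated and $C_P(E)=E$, then $P$ is a regular wreath
product $C_p^r\wr G$ with base group $E$ \cite[Proposition~3.2]{K}.
K{\i}zmaz asked whether a saturated $E$ can satisfy $C_P(E)>E$, and he
reported a computer search that found no example
\cite[Section~5]{K}. A negative answer would have reduced the odd case
of Berkovich's conjecture to wreath products. In this article, we show
that the answer is positive, we find the least order of an example,
and we describe all examples.

We call $(P,E)$ an \emph{exceptional pair} if $E$ is a saturated
maximal normal elementary abelian subgroup of the $p$-group $P$ and
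$C_P(E)>E$. Our first theorem provides such pairs.

\begin{mainthm}\label{existence}
For every odd prime $p$ and every $m\ge1$, there is an exceptional
pair $(P,E)$ with $|C_P(E):E|=p^m$ and $|P|=p^{p^2+m+3}$.
\end{mainthm}

In an exceptional pair, $E$ is the only maximal normal elementary
abelian subgroup of $P$ (Lemma~\ref{unique}), so the obstruction cannot
be avoided by a better choice of $E$. Our second theorem shows that
the groups in Theorem~\ref{existence} are as small as possible.

\begin{mainthm}\label{bound}
Let $(P,E)$ be an exceptional pair with $|C_P(E):E|=p^m$. Then $p^2$
divides $\dim E$, and $|P:C_P(E)|>\dim E$. In particular,
$|P|\ge p^{p^2+m+3}$.
\end{mainthm}

Thus the smallest exceptional $3$-group has order $3^{13}$, and the
smallest exceptional $5$-group has order $5^{29}$. This explains the
outcome of the search in \cite{K}, which reached the orders $3^6$,
$5^5$ and $7^5$. Together with \cite[Proposition~3.2]{K},
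Theorem~\ref{bound} gives the following.

\begin{corollary}
Let $E$ be a maximal normal elementary abelian subgroup of a
nonabelian $p$-group $P$. Assume that $|P|<p^{p^2+4}$ or that $p^2$
does not divide $\dim E$. Then either $P\cong C_p^r\wr G$ with base
group $E$, or $P$ has a noninner automorphism of order $p$ that acts
trivially on both $E$ and $P/E$.
\end{corollary}

To describe all exceptional pairs, let $G$ be a $p$-group, and put
$R=\F G$ and $\omega=\sum_{g\in G}g$. We identify $C_p\wr G$ with
$G\ltimes R$, where $(g,r)(g',r')=(gg',rg'+r')$.

\begin{mainthm}\label{classification}
Let $s\in Z(G)$ have order $q>1$. Assume that $\xi,\eta,c\in R$, that
$\xi$ is not a unit, that $c$ is a unit, and that
\begin{equation}\label{equations}
 \eta\xi=s-1,\qquad \xi\eta-\eta\xi=c\,\eta\,(s-1)^{q-1}.
\end{equation}
Then there is $\rho\in R$ with $\eta(s-1)^{q-1}\rho=\omega$, and
\begin{equation}\label{model}
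 P=\{(g,r)\in G\ltimes R:\xi r=\rho(g-1)\},\qquad
 E=\{r\in R:\xi r=0\}
\end{equation}
form an exceptional pair with $P/E\cong G$. Conversely, every
exceptional pair is isomorphic to one of this form.
\end{mainthm}

A solution of \eqref{equations} remains a solution in every larger
$p$-group in which $s$ is central. Exceptional pairs are therefore
plentiful.

\begin{corollary}\label{quotients}
For every $p$-group $L$ and every $m\ge1$, there is an exceptional
pair $(P,E)$ such that $|C_P(E):E|=p^m$ and $L$ is a direct factor of
$P/E$.
\end{corollary}

These results settle the question left open in \cite{K}. They do not
strengthen the existence theorem of \cite{K} for arbitrary
$p$-groups, and we do not determine which groups $G$ admit a solution
of \eqref{equations}.

The use of free modules to produce outer automorphisms goes back to
Gasch\"utz \cite{Gaschutz65}. We rely on the dimension count and the
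structure results of \cite{K}, which are recalled in
Section~\ref{sec:central}. The equality case of that count has also
been studied by Mak \cite[Section~3]{Mak}, in connection with
automorphism towers. The periodic resolution in
Section~\ref{sec:factor} is a noncommutative variant of Eisenbud's
matrix factorizations \cite{Eisenbud}. Periodic modules for the group
of order $p^3$ and exponent $p$, which appears in
Section~\ref{sec:order}, were studied by Carlson \cite{Carlson}.

We now indicate where the examples come from. Saturation amounts to
the nonvanishing of one class in $H^1(P/E,E)$
(Proposition~\ref{criterion}). We compute this class for a family of
modules over a metacyclic group, depending on a parameter $\alpha$.
It is nonzero when $\alpha\notin\F$, but the module is then defined
over a field larger than $\F$, and its fixed space is too large. We
take $\alpha^p=\alpha+1$. For this value the Frobenius map is induced
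by an automorphism of order $p$ of the metacyclic group. Adjoining it
cuts each cohomology group down to its $\F$-form and preserves the
nonvanishing.

\section{Derivations induced by central elements}\label{sec:central}

All modules are finite right modules, and dimensions are taken over
$\F$ unless another field is named. We write $[g,h]=g^{-1}h^{-1}gh$.
A derivation satisfies $d(gh)=d(g)h+d(h)$. When an element of a module
$E$ occurs as a factor in an extension by $E$, we still write it
additively, inside parentheses if necessary. For a $p$-group $L$ and
an $\F L$-module $M$, put
$$
 b_L(M)=\dim H^1(L,M)-\dim M^L.
$$
The next two statements are taken from \cite{K}.

\begin{lemma}[{\cite[Lemmas~2.1 and~2.4, Corollary~2.3]{K}}]\label{count}
Let $H$ be a subgroup of the $p$-group $L$, and let $M$ be an
$\F L$-module.
\begin{enumerate}
\item[\textup{(i)}] We have $b_H(M)\le|L:H|\,b_L(M)$.
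\item[\textup{(ii)}] If equality holds in \textup{(i)}, then an
extension of $L$ by $M$ that splits over $H$ is split.
\item[\textup{(iii)}] The module $M$ is free if and only if
$H^1(L,M)=0$. In that case all extensions of $L$ by $M$ are split.
\end{enumerate}
\end{lemma}

\begin{proposition}[{\cite[Proposition~3.4]{K}}]\label{structure}
Let $(P,E)$ be an exceptional pair, and put $G=P/E$ and $S=C_P(E)/E$.
Then $C_P(E)$ is abelian, $S$ is cyclic, $G$ is noncyclic, and
$$
 \dim E^G=\dim H^1(G,E)=1.
$$
The subgroup $U$ of order $p$ in $S$ is central in $G$, and $z^p\in E^G$
whenever $zE\in U$. The module $E$ is free over $\F\langle x\rangle$
for each $x\in G\setminus S$ of order $p$.
\end{proposition}

Now let $P$ be any extension of a $p$-group $G$ by an $\F G$-module
$E$, and let $S$ be the kernel of the action of $G$ on $E$. We write
$\tilde g$ for a lift of $g\in G$. For $s\in S\cap Z(G)$, the map
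$g\mapsto[\tilde g,\tilde s]$ is a derivation $G\to E$. Changing
$\tilde s$ alters it by a principal derivation, and every principal
derivation arises in this way. We denote its class by
$$
 \Delta_s(P)\in H^1(G,E).
$$
Clearly $\Delta_{ss'}(P)=\Delta_s(P)+\Delta_{s'}(P)$, and
$\Delta_s(P)=0$ if and only if $s$ has a lift in $Z(P)$. If $f$ is a
factor set of $P$, with $\tilde g\tilde h=\widetilde{gh}\,f(g,h)$, then
$[\tilde g,\tilde s]=f(g,s)-f(s,g)$. Hence $\Delta_s$ is an additive map
$H^2(G,E)\to H^1(G,E)$. It commutes with the endomorphisms of the
module $E$ and with restriction to subgroups containing $s$.

\begin{proposition}\label{criterion}
The pair $(P,E)$ is exceptional if and only if
$\dim E^G=\dim H^1(G,E)=1$ and $\Delta_s(P)\ne0$ for some
$s\in S\cap Z(G)$.
\end{proposition}
\begin{proof}
Sending an automorphism $\gamma$ to the map
$g\mapsto\tilde g^{-1}\gamma(\tilde g)$ identifies $D_E(P)$ with
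$\Der(G,E)$. Conjugation by $y\in P$ lies in $D_E(P)$ exactly when
$yE\in S\cap Z(G)$, and it then corresponds to $g\mapsto[\tilde g,y]$.
Thus $D_E(P)$ consists of inner automorphisms if and only if every
class in $H^1(G,E)$ has the form $\Delta_s(P)$. Together with
Proposition~\ref{structure}, this shows that the conditions are
necessary.

Assume that they hold. Then $s\ne1$, so $C_P(E)>E$. The classes
$\Delta_{s^i}(P)$ fill $H^1(G,E)$, and so all elements of $D_E(P)$ are
inner. It remains to prove that $E$ is maximal. Let $d(S)$ be the
minimal number of generators of $S$. By Lemma~\ref{count}(i),
$$
 (d(S)-1)\dim E=b_S(E)\le|G:S|\,b_G(E)=0,
$$
so $S$ is cyclic. Its subgroup $U$ of order $p$ satisfies
$b_U(E)=0=b_G(E)$. The extension $P$ is nonsplit because
$\Delta_s(P)\ne0$, and hence it is nonsplit over $U$ by
Lemma~\ref{count}(ii). If $A>E$ were elementary abelian, then $A/E$
would be a nontrivial subgroup of $S$. It would contain $U$, and the
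extension would split over $U$. Hence there is no such $A$.
\end{proof}

\begin{lemma}\label{unique}
If $(P,E)$ is exceptional, then $E$ contains every normal elementary
abelian subgroup of $P$.
\end{lemma}
\begin{proof}
Let $A$ be such a subgroup. Since $[E,A,A]=1$, each $x\in AE/E$
satisfies $x^p=1$ and $E(x-1)^2=0$. If $x\notin S$, then $E$ is free
over $\F\langle x\rangle$ by Proposition~\ref{structure}, which is
impossible as $p>2$. Thus $A$ centralizes $E$. Then $AE$ is normal and
elementary abelian, and so $A\le E$.
\end{proof}

\section{Factorizations in the group algebra}\label{sec:factor}

Let $G$ be a $p$-group, and let $\varepsilon:R=\F G\to\F$ be the
augmentation. We use the following standard facts. The units of $R$
are the elements of nonzero augmentation. We have $R^G=\F\omega$, and
$\omega$ lies in every nonzero right ideal. The module $R$ is
injective, so every homomorphism from a right ideal to $R$ is left
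multiplication by an element of $R$.

Let $s\in Z(G)$ have order $q>1$, and put $t=s-1$. In the next two
statements we assume that
$$
 \eta\xi=t,\qquad \varepsilon(\xi)=0,
$$
and we put $\zeta=\eta t^{q-1}$ and $E=\{r\in R:\xi r=0\}$. Note that
$\omega\in E$, and that $s$ acts trivially on $E$ because
$Et=\eta\xi E=0$.

\begin{lemma}\label{resolution}
With the notation above, the following hold.
\begin{enumerate}
\item[\textup{(i)}] Left multiplication by $\xi$ and $\zeta$ gives an
exact sequence
$$
 0\to E\to R\xrightarrow{\ \xi\ }R\xrightarrow{\ \zeta\ }R
 \xrightarrow{\ \xi\ }R\xrightarrow{\ \zeta\ }\cdots,
$$
and $\dim H^i(G,E)=1$ for every $i\ge0$.
\item[\textup{(ii)}] There is $c\in R$ with $\xi\eta-\eta\xi=c\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebra $R$ is a free module over its central subalgebra
$\F\langle s\rangle=\F[t]/(t^q)$. By the Smith normal form, there are
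two bases of $R$ such that left multiplication by $\xi$, written from
the first basis to the second, is a diagonal matrix of powers of $t$.
We write $\eta$ from the second basis to the first. Since
$\eta\xi=t\ne0$, no diagonal entry of $\xi$ is divisible by $t^2$.
Thus, in block form,
$$
 \xi=\begin{pmatrix}I&0\\0&tI\end{pmatrix},\qquad
 \eta=\begin{pmatrix}tI&B\\0&C\end{pmatrix},\qquad tB=0,\quad t(C-I)=0.
$$
The entries of $B$ and $C-I$ are divisible by $t^{q-1}$, hence by $t$,
and so $\zeta=\operatorname{diag}(0,t^{q-1}I)$. Exactness is now
visible from the matrices. The sequence is an injective resolution of
$E$, and both $\xi$ and $\zeta$ annihilate $R^G$. This gives (i).

For (ii), note that $(\xi\eta-t)\xi=0$. By (i), the map
$\zeta r\mapsto(\xi\eta-t)r$ is therefore a well-defined homomorphism
$\zeta R\to R$. It is left multiplication by some $c\in R$, and we
take $r=1$.
\end{proof}

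The right ideals $\xi R$ and $\zeta R=E$ are nonzero. Choose
$\sigma,\rho\in R$ with $\xi\sigma=\omega=\zeta\rho$, and define $P$
by \eqref{model}.

\begin{proposition}\label{commutator}
The set $P$ is a group, and it is a nonsplit extension of $G$ by $E$.
If $c$ is as in Lemma~\ref{resolution}\textup{(ii)}, then
$\Delta_s(P)\ne0$ if and only if $c$ is a unit.
\end{proposition}
\begin{proof}
For $(g,r),(g',r')\in P$, we have
$$
 \xi(rg'+r')=\rho(g-1)g'+\rho(g'-1)=\rho(gg'-1).
$$
Thus $P$ is a subgroup of $G\ltimes R$, and it meets $R$ in $E$. Since
$\zeta\rho(g-1)=0$, Lemma~\ref{resolution} gives $\rho(g-1)\in\xi R$
for all $g\in G$. Hence $P$ maps onto $G$.

A complement to $E$ would be the graph of a derivation $G\to R$. This
derivation has the form $g\mapsto r(g-1)$, as $R$ is free. Then
$\rho-\xi r\in R^G$, and so $\omega=\zeta(\rho-\xi r)=0$, which is
absurd. Thus $P$ is nonsplit.

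Put $r_s=\eta\rho-\varepsilon(c)\sigma$. Since
$c\zeta\rho=c\omega=\varepsilon(c)\omega$, we get
$$
 \xi r_s=(t+c\zeta)\rho-\varepsilon(c)\omega=\rho(s-1).
$$
So $\tilde s=(s,r_s)$ lies in $P$. For $\tilde g=(g,r)\in P$, we have
$\eta\rho(g-1)=\eta\xi r=rt$, and therefore
$$
 [\tilde g,\tilde s]=rt-r_s(g-1)=\varepsilon(c)\,\sigma(g-1).
$$
The map $g\mapsto\sigma(g-1)$ is a derivation into $E$. If it were
principal, then $\sigma$ would lie in $E+R^G=E$, contrary to
$\xi\sigma=\omega$. Hence $\Delta_s(P)\ne0$ exactly when
$\varepsilon(c)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
The first assertion follows from Lemma~\ref{resolution} and
Propositions~\ref{commutator} and~\ref{criterion}.

Conversely, let $(P_1,E)$ be exceptional, and put $G=P_1/E$. By
Proposition~\ref{criterion}, we have $\dim E^G=\dim H^1(G,E)=1$, and
$\Delta_s(P_1)\ne0$ for some $s\in Z(G)$ acting trivially on $E$. In
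particular $s\ne1$. As $E^G$ is a line, we may regard $E$ as a right
ideal of $R$. Then $E^G=R^G$ and $H^1(G,R)=0$, so
$(R/E)^G\cong H^1(G,E)$ is also a line. Hence $R/E$ embeds in $R$.
The composite $R\to R/E\to R$ is left multiplication by a nonunit
$\xi$, and $E=\{r:\xi r=0\}$. Since $t=s-1$ annihilates $E$, the map
$\xi r\mapsto tr$ is a well-defined homomorphism $\xi R\to R$. Thus
$t=\eta\xi$ for some $\eta\in R$.

Let $c$ and $P$ be as in Proposition~\ref{commutator}. Both $P$ and
$P_1$ are nonsplit, and $H^2(G,E)$ is a line by
Lemma~\ref{resolution}. Their classes therefore differ by a nonzero
scalar. It follows that the pairs $(P,E)$ and $(P_1,E)$ are isomorphic
and that $\Delta_s(P)\ne0$. By Proposition~\ref{commutator}, $c$ is a
unit.
\end{proof}

\section{A semilinear construction}\label{sec:construction}

Fix $m\ge1$, and let
$$
 H=\langle a,b\mid a^p=b^{p^{m+1}}=1,\ b^a=b^{1+p^m}\rangle,\qquad
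 s=b^p,\qquad u=b^{p^m}.
$$
The group $H$ has order $p^{m+2}$, its center is $\langle s\rangle$,
and its derived subgroup is $\langle u\rangle$, of order $p$. As $p$
is odd, we have $(ba)^p=b^p$. Hence $a\mapsto a$ and $b\mapsto ba$
define an automorphism $n$ of order $p$ that fixes $s$. Put
$$
 G=H\rtimes\langle n\rangle.
$$
Then $|G|=p^{m+3}$ and $s\in Z(G)$.

Let $K=\F(\alpha)$, where $\alpha^p=\alpha+1$. This field has degree
$p$ over $\F$. Put
$$
 E=K[T]/(T^p),\qquad v=T^{p-1},
$$
so that $\dim E=p^2$. For $\lambda\in K$, write
$\exp(\lambda T)=\sum_{i<p}\lambda^iT^i/i!$. In the ring $E$ we have
$\exp(\lambda T)\exp(\mu T)=\exp((\lambda+\mu)T)$. We let $a$ and $b$
act on $E$ as multiplication by $\exp(T)$ and $\exp(\alpha T)$, and we
let $n$ raise each coefficient to the $p$th power. Then $n^{-1}bn$
acts as multiplication by $\exp(\alpha^pT)=\exp(\alpha T)\exp(T)$, so
$E$ is an $\F G$-module. The subgroup $H$ acts $K$-linearly, with
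\begin{equation}\label{norms}
 (a-1)^{p-1}=T^{p-1},\qquad (b-1)^{p-1}=\alpha^{p-1}T^{p-1},\qquad
 E^H=E^{\langle b\rangle}=Kv.
\end{equation}
The element $s$ acts trivially. The group $G/\langle s\rangle$ is
nonabelian of order $p^3$, and its center is generated by the image of
$a$, which acts nontrivially. Hence the kernel of the action is
$\langle s\rangle$, of order $p^m$.

\begin{lemma}\label{first}
We have $\dim_KH^1(H,E)=1$. The homomorphism $\chi:H\to Kv$ with
$\chi(a)=v$ and $\chi(b)=0$ is a nonprincipal derivation.
\end{lemma}
\begin{proof}
A derivation $d$ is determined by $A=d(a)$ and $B=d(b)$, subject to
the conditions imposed by the three relations of $H$. By
\eqref{norms}, the relation $a^p=1$ says that $A\in TE$. We have
$d(s)=\alpha^{p-1}T^{p-1}B$ and $d(s^i)=i\,d(s)$, so the relation
$b^{p^{m+1}}=1$ imposes no condition. The relation $ba=abu$ gives
$$
 B(a-1)=A(b-1)+p^{m-1}\alpha^{p-1}T^{p-1}B.
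$$
The right side lies in $T^2E$, since $A\in TE$ and $p\ge3$. As $a-1$
acts as $T$ times a unit, this forces $B\in TE$, and then the last
term vanishes. Thus the derivations correspond to the pairs
$A,B\in TE$ with $B(a-1)=A(b-1)$. For each $A\in TE$, the solutions
$B$ form a coset of $Kv$. Hence $\dim_K\Der(H,E)=p$. The principal
derivations form a space isomorphic to $E/Kv$, of dimension $p-1$ over
$K$, which gives the first assertion.

A principal derivation that vanishes at $b$ is zero, because
$E^{\langle b\rangle}=E^H$. So $\chi$ is not principal.
\end{proof}

\begin{lemma}\label{second}
There is an extension $P_0$ of $H$ by $E$ with $\Delta_s(P_0)\ne0$.
\end{lemma}
\begin{proof}
Let $Q=E\langle\tilde b\rangle$ be the extension of $\langle b\rangle$
by $E$ in which $\tilde b^{p^{m+1}}=v$. It exists since $b$ fixes $v$.
The elements $\tilde s=\tilde b^p$ and $\tilde u=\tilde b^{p^m}$ are
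central in $Q$, and $\tilde u^p=v$. Let $e\in E$ be the constant
polynomial $-1$, and put $w=(1-\alpha^{p-1})v$. By \eqref{norms},
\begin{equation}\label{power}
 (\tilde b\tilde ue)^p
 =\tilde s\,\bigl(v+e(b-1)^{p-1}\bigr)=\tilde s\,w.
\end{equation}
Hence $(\tilde b\tilde ue)^{p^{m+1}}=v$. Moreover, $\tilde b\tilde ue$
acts on $E$ as $b$, while $a$ fixes $v$ and commutes with $b$ on $E$.
Thus there is an endomorphism $\theta$ of $Q$ that acts as $a$ on $E$
and sends $\tilde b$ to $\tilde b\tilde ue$.

We claim that $\theta^p=1$. This is clear on $E$. By \eqref{power}, we
have $\theta(\tilde s)=\tilde sw$, and so $\theta(\tilde u)=\tilde uw'$
with $w'=p^{m-1}w\in Kv$. Since $\theta$ fixes $w'$, we obtain
$$
 \theta^p(\tilde b)=\tilde b\prod_{i=0}^{p-1}\theta^i(\tilde ue)
 =\tilde b\,\Bigl(v+\binom p2w'+e(a-1)^{p-1}\Bigr)=\tilde b.
$$
Here we used that $p$ is odd and that $e(a-1)^{p-1}=-v$. This proves
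the claim.

Let $P_0=Q\rtimes\langle\tilde a\rangle$, where $\tilde a$ has order
$p$ and acts as $\theta$. Then $P_0$ is an extension of $H$ by $E$. We
have $[\tilde b,\tilde s]=1$ and $[\tilde a,\tilde s]=-w$, so
$\Delta_s(P_0)$ is the class of $(\alpha^{p-1}-1)\chi$. As
$\alpha\notin\F$, this class is nonzero by Lemma~\ref{first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Each $H^i(H,E)$ is a vector space over $K$, on which
$G/H\cong\operatorname{Gal}(K/\F)$ acts semilinearly. By Galois
descent,
\begin{equation}\label{descent}
 H^i(H,E)\cong K\otimes_{\F}H^i(H,E)^{G/H}.
\end{equation}
By the normal basis theorem, this is a free $\F[G/H]$-module. The
Lyndon--Hochschild--Serre spectral sequence \cite[VII.6]{Brown}
therefore shows that restriction
$$
 H^i(G,E)\longrightarrow H^i(H,E)^{G/H}
$$
is an isomorphism for every $i$. In view of \eqref{norms} and
Lemma~\ref{first}, we get $\dim E^G=\dim H^1(G,E)=1$.

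The map $\Delta_s:H^2(H,E)\to H^1(H,E)$ is $K$-linear, and it is
nonzero by Lemma~\ref{second}. By \eqref{descent}, it is nonzero on
some $G/H$-invariant class. This class is the restriction of the class
of an extension $P$ of $G$ by $E$. Since $\Delta_s$ commutes with
restriction, we have $\Delta_s(P)\ne0$. By
Proposition~\ref{criterion}, the pair $(P,E)$ is exceptional. Finally,
$C_P(E)/E=\langle s\rangle$ has order $p^m$, and
$|P|=|E|\,|G|=p^{p^2+m+3}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{quotients}]
Let $(P,E)$ be the pair just constructed. By
Theorem~\ref{classification}, it arises from a solution of
\eqref{equations} in $\F G$. The same elements solve \eqref{equations}
in $\F[G\times L]$, and they give an exceptional pair with quotient
$G\times L$ and module $E\otimes\F L$. The kernel of $G\times L$ on
this module equals the kernel of $G$ on $E$, which has order $p^m$.
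\end{proof}

\section{The order of an exceptional pair}\label{sec:order}

In this section, $(P,E)$ is an arbitrary exceptional pair. Let $G$,
$S$ and $U$ be as in Proposition~\ref{structure}, and write $V=E^G$.
The first lemma can also be deduced from \cite[Proposition~3.3]{Mak}.
We give a direct argument.

\begin{lemma}\label{exponent}
Assume that $U\le L\le G$, where $L$ has order $p^3$ and exponent $p$.
Then $E$ is free over $\F[L/U]$. In particular, $p^2$ divides $\dim E$.
\end{lemma}
\begin{proof}
Write $H^i=H^i(L/U,E)$, and let $\kappa\in H^2(L/U,\F)$ be the class
of the central extension $L$. Either $L$ is elementary abelian and
$\kappa=0$, or $L$ is the group of unitriangular $3\times3$ matrices
and $\kappa$ is a product of two classes of degree one. In both cases
$\kappa^2=0$.

Let $x\in L\setminus U$. Then $x\notin S$, since $S$ is cyclic, and so
$E$ is free over $\F\langle x\rangle$. Hence inflation identifies
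$H^i$ with $H^i(C,E^{\langle x\rangle})$, where $C=L/U\langle x\rangle$
has order $p$. Let $\beta\in H^2(L/U,\F)$ be the inflation of a
generator of $H^2(C,\F)$. From the cohomology of cyclic groups, we
know that $\dim H^1=\dim H^2$, that $\beta H^0=H^2$, and that
multiplication by $\beta$ is a bijection $H^2\to H^4$.

Applying Lemma~\ref{count}(i) to $U\le L$ and to $L\le G$, we get
$b_L(E)=0$. Thus the two middle terms of the inflation--restriction
sequence
$$
 0\to H^1\to H^1(L,E)\to H^0\xrightarrow{\ \pm\kappa\ }H^2
$$
have the same dimension. The last map then has rank
$\dim H^1=\dim H^2$, that is, $\kappa H^0=H^2$. Consequently
$$
 H^4=\beta\kappa H^0=\kappa H^2=\kappa^2H^0=0.
$$
So $H^2$ and $H^1$ vanish, and $E$ is free by Lemma~\ref{count}(iii).
\end{proof}

\begin{proposition}\label{divisible}
The dimension of $E$ is divisible by $p^2$.
\end{proposition}
\begin{proof}
Since $G$ is noncyclic, it has a normal elementary abelian subgroup
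$U_2=U\times\langle x\rangle$ of order $p^2$ \cite[Lemma~5.1]{K}. Put
$X=x-1$ and $\Lambda=\F\langle x\rangle$. By
Proposition~\ref{structure}, $E$ is a free $\Lambda$-module, say of
rank $j$. We assume that $p\nmid j$ and derive a contradiction.

We first determine $G$. All conjugates of $x$ lie in $xU$, so $G$ acts
$\Lambda$-linearly on $E$. The determinant gives a homomorphism
$$
 G\to(1+X\Lambda)/(1+X^2\Lambda)\cong\F,
$$
which sends $x$ to $j\ne0$. Its kernel $G_0$ has index $p$, contains
$S$, and meets $U_2$ in $U$. If $G_0$ were noncyclic, it would contain
an element $x'\notin U$ of order $p$ \cite[Theorem~5.4.10]{Gor}. The
group $U_2\langle x'\rangle$ would have order $p^3$ and be generated by
elements of order $p$, so it would have exponent $p$.
Lemma~\ref{exponent} would then give $p\mid j$. Hence
$G_0=\langle y\rangle$ is cyclic, $G=\langle y\rangle\rtimes\langle x\rangle$,
and $[y,x]\in U$.

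Put $Y=y-1$ and $F=E^{\langle y\rangle}$. The operators $X$ and $Y$
commute on $E$. By Lemma~\ref{count}(iii), there is a lift $\tilde x$
of order $p$. Choose any lift $\tilde y$, and write
$$
 \tilde y^{\tilde x}=\tilde y\,z\,e,\qquad
 z\in\langle\tilde y\rangle,\quad zE=[y,x],\quad e\in E,
$$
where we take $z=1$ if $G$ is abelian. The element $z$ centralizes $E$
and $\tilde y$, and $z^p\in V$. Let $s=y^k$ generate $S\cap Z(G)$,
where $k$ is a power of $p$, and put $\tilde s=\tilde y^k$. If $G$ is
nonabelian, then $k\ge p$. Thus $z^k\in V$ in all cases, and
$$
 \tilde s^{\tilde x}=(\tilde yze)^k=\tilde s\,w,\qquad
 w=z^k+eY^{k-1}.
$$
Note that $EY^k=0$, so $EY^{k-1}\le F$.

It suffices to show that $w\in FX$. Indeed, if $w=fX$ with $f\in F$,
then $\tilde s\,(-f)$ commutes with $\tilde x$, $\tilde y$ and $E$.
Hence $\Delta_s(P)=0$, which contradicts
Proposition~\ref{criterion} because $s$ generates $S\cap Z(G)$. We use
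the relation $\tilde x^p=1$, which gives
\begin{equation}\label{norm}
 \prod_{i=0}^{p-1}(ze)^{\tilde x^i}=1
\end{equation}
in the abelian group $C_P(E)$.

First assume that $G$ is abelian. Then \eqref{norm} reads
$eX^{p-1}=0$, so $e\in EX$ by freeness. Thus
$w=eY^{k-1}\in EY^{k-1}X\le FX$.

Next assume that $G$ is nonabelian and $j=1$. Then $E\cong\Lambda$,
and $Y$ acts as an element of $X^2\Lambda$ because $y\in G_0$. Since
$k\ge p\ge3$, we have $EY^{k-1}=0$, and so $w\in V$. Moreover
$EX^{p-2}\le F$. Hence $w\in V=EX^{p-1}\le FX$.

Finally, assume that $G$ is nonabelian and $j\ge2$. As $zE\in U$, the
element $z$ is a power of $\tilde s$. Since $w\in F$ and $F$ is
$x$-invariant, each $z^{\tilde x^i}$ lies in $zF$. Also $z^p\in F$, so
\eqref{norm} gives $eX^{p-1}\in F$. By freeness, $eY\in EX$. Now
$X^{p-1}$ induces an isomorphism $E/EX\to E^{\langle x\rangle}$, and
the fixed space of $y$ on $E^{\langle x\rangle}$ is the line $V$. Thus
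$Y$ acts on $E/EX$ as one Jordan block of size $j\ge2$, and its kernel
there lies in its image. It follows that $e\in EX+EY$, and so
$eY^{k-1}\in FX$. If $k>p$, then $z^k=1$, and we have $w\in FX$.

It remains to show that $V\le FX$ when $k=p$ and $j\ge2$. In this case
$E$ is a module over $A=\F[X,Y]/(X^p,Y^p)$. Let $I$ be its
annihilator, put $\mathfrak m=(X,Y)$, and let $\lambda$ be a linear
form on $E$ that is nonzero on $V$. Every nonzero submodule of $E$
contains $V$, so the pairing $(f,r)\mapsto\lambda(fr)$ between $E$ and
$A/I$ is perfect. In particular, $\dim A/I=jp>p$. If
$I\not\le\mathfrak m^2$, then the algebra $A/I$ is generated by one
element whose $p$th power is zero, and so $\dim A/I\le p$. Hence
$I\le\mathfrak m^2$. We can therefore choose $f\in E$ with
$$
 \lambda(fX)=1,\qquad \lambda(fY)=0,\qquad \lambda(f\mathfrak m^2)=0.
$$
Since the pairing is perfect, these conditions give $fY=0$ and
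$fX\mathfrak m=0$. Thus $f\in F$, and $fX$ spans $V$. So $w\in FX$ in
every case, and the assumption $p\nmid j$ is untenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
The first assertion is Proposition~\ref{divisible}. Since $E^G$ is a
line, $E$ embeds in $\F[G/S]$. By Proposition~\ref{criterion}, there
is $s\in S\cap Z(G)$ for which the derivation
$g\mapsto[\tilde g,\tilde s]$ is nonprincipal. This derivation
vanishes on $S$, because $C_P(E)$ is abelian. Hence $H^1(G/S,E)\ne0$,
and so $E$ is a proper submodule of $\F[G/S]$. It follows that
$$
 |P:C_P(E)|=|G:S|>\dim E\ge p^2.
$$
Therefore $|G:S|\ge p^3$, and
$|P|=|E|\,|S|\,|G:S|\ge p^{p^2+m+3}$.
\end{proof}

\end{document}
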